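\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{exm}[lemma]{Example}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{ques}[lemma]{Question}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbf G}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\bO}{\mathbf O}
\newcommand{\bU}{\mathbf U}
\newcommand{\Sc}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\Cf}{\mathcal C^{\mathrm{fin}}}
\newcommand{\g}{\mathfrak g}
\newcommand{\Db}{\mathcal Db}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Equivariant distributions for arbitrary algebraic groups}
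\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gourevitch, Sahi and Sayag proved that an equivariant measure on one orbit of a connected solvable group forces the existence of an equivariant distribution on the ambient quasi-projective variety. We remove all assumptions on the linear algebraic group, for positive characters over every local field of characteristic zero except $\R$, and show that $\R$ is a true exception. The complex case is based on polarizations of Hodge modules. Over $\R$ we remove the assumptions on the group when the orbit has smooth closure. We apply this to degenerate principal series, and answer two questions of the same authors.
\end{abstract}
\maketitle

\section{Introduction}

Let an algebraic group act on a variety over a local field. Whether a given orbit carries an equivariant measure is decided by a computation in the stabilizer. In representation theory one needs equivariant distributions on the whole variety, and the measure usually diverges at the boundary of the orbit. It was shown in \cite{GSS} that for connected solvable groups the measure nevertheless gives rise to such a distribution. The proof multiplies the measure by complex powers of a semi-invariant function that vanishes on the boundary. For a general group there is no such function.

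We replace it by a construction that is easily seen for $\C^\times$ acting on $\C$. The invariant measure on the open orbit is the Hermitian square of the form $dz/z$. This form generates the $D$-module $\C[z^{\pm1}]dz$, which has the simple quotient $\C[z^{\pm1}]dz/\C[z]dz$. The quotient has a Hermitian pairing with values in distributions on all of $\C$, and the square of the image of $dz/z$ is the invariant distribution $\delta_0$. In general an invariant generator survives in every simple quotient, and Hodge theory provides the pairing. Neither step uses the structure of the group.

Let $F$ be a local field of characteristic zero. Bold letters denote algebraic groups and varieties over $F$, and ordinary letters their $F$-points. Let $\Cf(G)$ be the category of finite-dimensional continuous representations of $G$, required to have moderate growth if $F$ is Archimedean. For $V\in\Cf(G)$ let $\Sc^*(X,V)$ be the dual of $\Sc(X)\otimes V$, where $\Sc(X)$ is the Schwartz space. Thus $\Sc^*(X,V)^G$ is the space of equivariant tempered distributions. A $G$-orbit is \emph{$V$-measurable} if it carries a non-zero equivariant $V^*$-valued tempered measure. A character is \emph{positive} if its values lie in $\R_{>0}$. A connected group is \emph{quasi-elementary} if it has no proper parabolic $F$-subgroup; connected solvable groups are examples.

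\begin{introthm}\label{thm:A}
Let a linear algebraic group $\G$, not necessarily connected, act on a variety $\X$, which is smooth if $F$ is Archimedean. Let $V\in\Cf(G)$ and suppose that some orbit $O\subset X$ is $V$-measurable. Then $\Sc^*(X,V)^G\neq0$ in each of the following cases.
\begin{enumerate}[(i)]
\item $F\neq\R$ and $V$ is a positive character.
\item $F$ is Archimedean and the Zariski closure of $O$ is smooth, for instance $O$ is open.
\item $\G$ is quasi-elementary.
\end{enumerate}
\end{introthm}

In particular, if $F\ne\R$ then for every group an invariant measure on one orbit implies a non-zero invariant distribution on $X$. For finite-dimensional $V$, the main theorem of \cite{GSS} (Theorem 4.5 there) is case (iii) under two further assumptions: $\X$ is quasi-projective, and $V$ is trivial on the unipotent radical if $F$ is $p$-adic.

\begin{exm}\label{ex:O11}
Let $\mathrm O(1,1)$ act on $F^2$, preserving $xy$. The orbit $\{xy=0\}\setminus\{0\}$ carries the $\det$-equivariant measure $d^\times x-d^\times y$. It is well known that $F^2$ has no non-zero $\det$-equivariant tempered distribution; this is the case $\GL_1\subset\GL_2$ of \cite{AGRS,AG}, see also \cite[\S1]{HS}. So positivity cannot be omitted in (i), nor smoothness in (ii). Connectedness is needed in (iii) even for solvable groups, contrary to \cite[Remark 4.11]{GSS}.
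\end{exm}

It is asked in \cite[Question 4.12]{GSS} whether, for quasi-elementary groups, the measure may be replaced by a distribution that is only supported on the orbit, and so involves transversal derivatives. For complex groups and positive characters we prove this with no assumption on the group.

\begin{introthm}\label{thm:B}
Let a complex linear algebraic group $G$ act on a smooth complex variety $X$, and let $\chi\in\Cf(G)$ be a positive character. Let $O$ be an orbit that is closed in a $G$-stable open subset $U$. Suppose that $U$ carries a non-zero $\chi$-equivariant distribution supported on $O$. Then $X$ carries a non-zero $\chi$-equivariant tempered distribution supported in $\overline O$.
\end{introthm}

The next theorem shows that $\R$ must be excluded from Theorem \ref{thm:A}(i), and that the question as posed has a negative answer.

\begin{introthm}\label{thm:C}
Let $F=\R$.
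\begin{enumerate}[(i)]
\item There is an action of a connected linear algebraic group on a smooth quasi-affine variety $\X$ such that some orbit has a non-zero invariant tempered measure, but $X$ has no non-zero invariant distribution.
\item Let $Q\subset\GL_2(\R)$ be the upper triangular group. For some character $\chi$ of $Q$, the space $\Sc^*(\R^2\setminus\{0\},\chi)^Q$ has an element with support $\R^\times\times\{0\}$, but $\Sc^*(\R^2,\chi)^Q=0$.
\end{enumerate}
\end{introthm}

\subsection{Applications to degenerate principal series}
Let $\G$ be connected and reductive, $\mathbf P$ any parabolic subgroup and $\mathbf H$ any algebraic subgroup. For $\sigma\in\Cf(P)$, the induced representation $\operatorname{Ind}_P^G\sigma$ is the space of smooth sections of a bundle $E_\sigma$ on $G/P$. We say that an $H$-orbit $O\subset G/P$ \emph{contributes} if $C_c^\infty(O,E_\sigma)$ has a non-zero $H$-invariant continuous functional. By Frobenius reciprocity this is a condition on the restriction of $\sigma$ to a stabilizer.

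\begin{introcor}\label{cor:D}
Suppose that an orbit $O$ contributes, and that either $F\ne\R$ and $\sigma$ is a positive character, or $F$ is Archimedean and $O$ has smooth Zariski closure. Then $\operatorname{Ind}_P^G\sigma$ has a non-zero $H$-invariant continuous functional.
\end{introcor}

For minimal $P$ such functionals are constructed in \cite{GSS}, whose introduction asks about larger parabolic subgroups. Open orbits are treated in \cite[Proposition 4.9]{GSS} when their complement is the zero set of a semi-invariant polynomial; that result also allows some infinite-dimensional $\sigma$. Example \ref{ex:par} shows that without extra hypotheses the answer is negative.

\subsection{Related results}
The closest work besides \cite{GSS} is that of Hong and Sun \cite{HS} on $p$-adic fields. Our $p$-adic arguments follow their homological method, and the $p$-adic part of Theorem \ref{thm:A}(i) can also be read off from their automatic extension theorem \cite[Theorem 1.4]{HS} by choosing a minimal orbit. The substance of (i) is therefore the complex case. Case (ii) is an Archimedean relative of \cite[Theorem 1.5]{HS}, where a boundary of codimension two is also crossed first. The passage from a smooth variety to a quasi-affine torsor in (iii) is a known device, see \cite{Hau}.

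Distribution-valued pairings on $D$-modules go back to Kashiwara \cite{Kas}. Polarizations of Hodge modules are used in \cite{SV,DV} to study invariant Hermitian forms on representations, and in \cite{DLY} to study poles of Archimedean zeta functions. Ochiai \cite{Och} explains some examples of equivariant distributions by computing simple quotients of the system of equivariance equations. Recently Xiao \cite{Xia} proved an extension theorem on real flag varieties for distributions that are generalized invariant under the unipotent radical of a parabolic subgroup. It does not address equivariance under the whole acting group.

\subsection{Structure of the paper}
In \S\ref{sec:prel} we recall the results of \cite{GSS} that we use and prove two lemmas on smooth homology. In \S\ref{sec:D} we discuss pairings on holonomic $D$-modules. In \S\ref{sec:main} we prove the key Lemma \ref{lem:key}, then Theorems \ref{thm:B} and \ref{thm:A}, and then Theorem \ref{thm:C}. In \S\ref{sec:app} we treat degenerate principal series.

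\section{Preliminaries}\label{sec:prel}
Varieties are separated and reduced, and may be reducible. We write $\X_p$ for the set where a regular function $p$ does not vanish, and $K_\X$ for the canonical bundle. Throughout, $\G$ acts on $\X$ and $V\in\Cf(G)$.

\subsection{Tempered distributions on real varieties}
Let $F=\R$ and let $\X$ be smooth. Tempered distributions form a sheaf in the Zariski topology, and those on a smooth closed subvariety embed into those on $X$; see \cite[\S2.5]{GSS}.

\begin{thm}[{\cite[Theorem 4.5]{GSS}}]\label{thm:GSS}
If $\G$ is quasi-elementary, $\X$ is quasi-projective and some orbit is $V$-measurable, then $\Sc^*(X,V)^G\ne0$.
\end{thm}

\begin{lemma}[{\cite[Lemmas 4.1 and 2.2]{GSS}}]\label{lem:cont}
Let $\G$ be arbitrary, and let $p$ be a real regular function on $\X$ that transforms by an algebraic character of $\G$. If $\Sc^*(X_p,V)^G$ contains a non-zero holonomic distribution, then $\Sc^*(X,V)^G\neq0$.
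\end{lemma}

\begin{lemma}\label{lem:torsor}
Let $\X'\to\X$ be a torsor under a split torus $\mathbf T$, with a lift of the action of $\G$ that commutes with $\mathbf T$. Let $T$ act trivially on $V$. Then $\Sc^*(X,V)^G\cong\Sc^*(X',V)^{G\times T}$, and the preimage of a $V$-measurable orbit is a $V$-measurable $G\times T$-orbit.
\end{lemma}
\begin{proof}
The torsor is Zariski locally trivial, and a $T$-invariant tempered distribution on $U\times T$ is the product of a tempered distribution on $U$ and a Haar measure. Both claims follow by integrating along the fibers.
\end{proof}

\subsection{Smooth homology}
Let $F$ be $p$-adic. We write $H_i(G,\cdot)$ for the derived functors of coinvariants on smooth representations; see \cite[Appendix]{Cas} and \cite[\S\S2--4]{HS}. They commute with filtered direct limits, and the dual of $H_0(G,\Sc(X)\otimes V)$ is $\Sc^*(X,V)^G$. For a closed subgroup $H$, Shapiro's lemma gives
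\begin{equation}\label{eq:Sh}
H_i(G,\Sc(G/H)\otimes V)\cong H_i(H,V\otimes\delta),
\end{equation}
where $\delta$ is a ratio of modular characters, and so is positive.

\begin{lemma}\label{lem:van}
Let $\mathbf H\subset\G$ be an algebraic subgroup, and let $W\in\Cf(H)$ satisfy $H_0(H,W)=0$. If $W$ is a positive character, or if $\G$ is quasi-elementary, then $H_1(H,W)=0$.
\end{lemma}
\begin{proof}
A non-trivial positive character stays non-trivial on the finite index subgroup $\mathbf H^0(F)$. A non-trivial character of a connected group has no homology by \cite[\S2.6]{HS}. This proves the first case.

Let $\G$ be quasi-elementary, and let $G^1$ be the common kernel of all $|\psi|$, where $\psi$ is an algebraic $F$-character. Then $G/G^1$ is a lattice. The group $G^1$ is the semidirect product of a compact group and the unipotent radical, so it is an increasing union of compact subgroups. Hence coinvariants under $H^1:=H\cap G^1$ are exact, and $H_i(H,W)=H_i(H/H^1,W_{H^1})$. A finite-dimensional representation of a lattice with no coinvariants has no trivial constituent, and so has no homology.
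\end{proof}

\begin{lemma}[{cf.\ \cite[\S3]{HS}}]\label{lem:loc}
Let $\Y$ be a $\G$-variety. If $H_1(G,\Sc(O)\otimes V)=0$ for all orbits $O\subset Y$, then $H_1(G,\Sc(Y)\otimes V)=0$.
\end{lemma}
\begin{proof}
By Rosenlicht's theorem, Noetherian induction and the long exact sequence, we may assume that there is an invariant morphism $\pi:\Y\to\mathbf B$ whose geometric fibers are orbits. Each fiber $Y_b$ is a disjoint union of open $G$-orbits, so $H_1(G,\Sc(Y_b)\otimes V)=0$. Now $\Sc(Y_b)$ is the direct limit of $\Sc(\pi^{-1}(C))$ over compact open neighborhoods $C$ of $b$. Hence any class in $H_1(G,\Sc(Y)\otimes V)$ is killed by the characteristic function of a neighborhood of each $b\in B$. It is also fixed by the characteristic function of some compact open subset of $B$. Thus it is zero.
\end{proof}

\section{Preliminaries on holonomic $D$-modules and Hermitian pairings}\label{sec:D}
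Let $X$ be a smooth complex variety, identified with its complex points. We use algebraic right $D_X$-modules, and refer to \cite{HTT} for their general theory. The sheaf $\Db_X$ of distributions, dual to test functions, has commuting right actions of $D_X$ and $\overline{D_X}$, given by $(\xi d)(f)=\xi(df)$. A \emph{pairing} on a module $A$ is a sesquilinear map of sheaves $h:A^{an}\times A^{an}\to\Db_X$ such that
$$h(sd,s'd')=h(s,s')\,d\,\overline{d'}.$$

A simple regular holonomic module $A$ is the minimal extension of $E\otimes K_Y$, where $Y$ is a smooth connected locally closed subvariety, say of dimension $m$, and $E$ is an irreducible regular connection on $Y$. A flat Hermitian form on $E$ defines a pairing on $A$ away from $\overline Y\setminus Y$, determined by
\begin{equation}\label{eq:pair}
h(e\otimes\omega,e'\otimes\omega')(f)=i^{m^2}\int_Yf\,\langle e,e'\rangle\,\omega\wedge\overline{\omega'}.
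\end{equation}

\begin{thm}[{\cite{Kas}, cf.\ \cite[\S3.1]{DV}}]\label{thm:Kas}
The pairing \eqref{eq:pair} extends uniquely to $X$. For every global algebraic section $s$ of $A$, the distribution $h(s,s)$ is tempered.
\end{thm}
\begin{proof}
Kashiwara's theorem states that $M\mapsto\mathcal Hom_D(M,\Db)$ is an anti-equivalence between the regular holonomic modules on a complex manifold and those on its conjugate. It commutes with restriction to open sets, so it preserves minimal extensions. A pairing is a morphism $\overline{A^{an}}\to\mathcal Hom_D(A^{an},\Db_X)$, and morphisms extend uniquely to minimal extensions.

Apply this also on a smooth compactification $\widetilde X$ whose boundary is a divisor. If $f$ is a local equation of the boundary, then some $sf^n$ extends to a section of the minimal extension of $A$. Hence $h(s,s)|f|^{2n}$ extends locally across the boundary, and therefore so does $h(s,s)$. By a partition of unity $h(s,s)$ extends to the compact manifold $\widetilde X$, so it is tempered.
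\end{proof}

We use Deligne's theorem \cite[1.12--1.13]{Del}: the local system of a polarizable complex variation of Hodge structure on a smooth connected variety is semisimple, and each irreducible summand underlies such a variation, unique up to renumbering.

\begin{defn}
The simple module $A$ is \emph{of Hodge type} if $E$ underlies a polarizable complex variation of Hodge structure. A pairing as in Theorem \ref{thm:Kas} is then \emph{positive} if its Hermitian form is positive definite on the smallest non-zero step of the Hodge filtration.
\end{defn}

The polarization or its negative gives a positive pairing. By Schur's lemma and Deligne's theorem, a positive pairing is unique up to a positive scalar and depends only on $A$.

\begin{thm}[\cite{Sai,SS}, {\cite[Appendix A]{DV}}]\label{thm:Hodge}
Let $j:Y\to X$ be a locally closed embedding of a smooth variety, and let $L$ be a regular connection on $Y$ with unitary monodromy. Then all simple subquotients of the regular holonomic module $\mathcal H^0j_+(L\otimes K_Y)$ are of Hodge type.
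\end{thm}

Indeed, $L$ is a polarized variation of type $(0,0)$, so this direct image underlies a complex mixed Hodge module. Its weight graded pieces are sums of minimal extensions of polarizable variations, to which Deligne's theorem applies. The assertion is local near the generic point of the support of a subquotient, so quasi-projectivity plays no role. For finite monodromy, Saito's original theory \cite{Sai} suffices. This covers all characters with rational exponents below, in particular the trivial one. Irrational exponents require the complex theory of \cite{SS,DV}.

\begin{lemma}\label{lem:sum}
Let $A_1,\dots,A_n$, $n\geq1$, be simple modules of Hodge type, with positive pairings $h_i$ and non-zero global sections $s_i$. Then $\sum_i h_i(s_i,s_i)\neq0$.
\end{lemma}
\begin{proof}
Restrict to an affine open set $X_0$ that meets the support of $A_1$, and discard the modules that vanish there. The remaining $A_i(X_0)$ are simple $D(X_0)$-modules, generated by $s_i$, with endomorphism ring $\C$. Identify the isomorphic ones. After rescaling the $s_i$ we may assume that they carry the same pairing. For the distinct modules $A$ so obtained, the modules $A(X_0)\otimes_\C\overline{A(X_0)}$ over $D(X_0)\otimes\overline{D(X_0)}$ are simple and pairwise non-isomorphic. The pairings are non-zero on each of them, and hence embed their direct sum into the space of distributions. Finally, a non-empty sum of tensors $s_i\otimes\overline{s_i}$ with $s_i\ne0$ is non-zero.
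\end{proof}

\section{Main results}\label{sec:main}
We begin with $F=\C$. For $a\in\g$ let $a_X$ be the holomorphic vector field given by $(a_Xf)(x)=\frac{d}{dt}f(\exp(-ta)x)|_{t=0}$ on holomorphic functions.

\begin{lemma}\label{lem:key}
Let a connected complex linear algebraic group $G$ act on a smooth variety $X$. Let $\lambda=\sum r_l\,d\psi_l\in\g^*$, where $r_l\in\R$ and the $\psi_l$ are algebraic characters. Let $O$ be an orbit, $I$ the ideal sheaf of $\overline O$, and $k\geq1$. Put
$$N:=D_X\Big/\Big(I^kD_X+\sum_{a\in\g}(a_X-\lambda(a))D_X\Big).$$
Let $\iota$ be the closed embedding of $O$ into $X^\circ:=X\setminus(\overline O\setminus O)$. Then $N|_{X^\circ}\cong\iota_+(L\otimes K_O)$ for a regular connection $L$, possibly zero, with unitary monodromy.
\end{lemma}
\begin{proof}
The module $N|_{X^\circ}$ is coherent and supported on $O$. By Kashiwara's equivalence it equals $\iota_+N'$, where $N'$ is the coherent right $D_O$-module of sections killed by $I$. Write $N'=L\otimes K_O$ with $L$ a left $D_O$-module.

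The group $G$ acts on $D_X$ by conjugation and preserves the right ideal defining $N$. Hence $N$, $N'$ and $L$ are $G$-equivariant quasi-coherent sheaves. The derivative of the action on $D_X$ is $d\mapsto a_Xd-da_X$. On $N$ it is therefore $a\cdot n=\lambda(a)n-na_X$. On $K_O$ we have $a\cdot\omega=-\omega a_O$. It follows that the connection on $L$ satisfies
$$\nabla_{a_O}v=a\cdot v-\lambda(a)v .$$
Let $\pi:G\to O$ be the orbit map of a point $x$. Equivariance gives $\pi^*L=\cO_G\otimes L_x$, where $L_x$ is the fiber and $G$ acts by left translations. By the last formula, the connection on $\pi^*L$ is $d+\sum r_l\,d\psi_l/\psi_l$.

Since $\pi$ is smooth, $\pi^*L$ is $D_G$-coherent, which forces $\dim L_x<\infty$. So $L$ is a vector bundle with a flat connection. It is regular because its pullback under the surjection $\pi$ is regular. The image of $\pi_1(G)$ in $\pi_1(O)$ has finite index, and acts by scalars of absolute value one because the $r_l$ are real. Averaging over the cosets gives an invariant positive definite form.
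\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
A positive character of moderate growth is trivial on the unipotent radical. Hence on the identity component $G^0$ we can write $\chi^{-1}=\prod(\psi_l\overline{\psi_l})^{r_l}$ with $r_l\in\R$. Put $\lambda=\sum r_l\,d\psi_l$. A distribution $\xi$ is $G^0$-equivariant if and only if $\xi(a_X+\overline{a_X})=(\lambda(a)+\overline{\lambda(a)})\xi$ for all $a\in\g$. Comparing $a$ and $ia$, we see that this is equivalent to
\begin{equation}\label{eq:equiv}
\xi a_X=\lambda(a)\xi,\qquad \xi\,\overline{a_X}=\overline{\lambda(a)}\,\xi\qquad(a\in\g).
\end{equation}

Let $\xi$ be the given distribution; its support is all of $O$. Fix $x\in O$, let $O_0=G^0x$, and let $I$ be the ideal sheaf of $\overline{O_0}$. Near $x$ the distribution $\xi$ has finite order and is supported on $O_0$, so it is killed by some $I^k$. Form the module $N$ of Lemma \ref{lem:key} for $G^0$, $O_0$ and $k$. By \eqref{eq:equiv}, $1\mapsto\xi$ defines a non-zero morphism $N^{an}\to\Db_X$ near $x$. Thus $N|_{X^\circ}\ne0$.

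Let $u:X^\circ\to X$ and $j:O_0\to X$ be the inclusions. By Lemma \ref{lem:key} we obtain a non-zero morphism
$$N\to u_*(N|_{X^\circ})=\mathcal H^0j_+(L\otimes K_{O_0}).$$
Its image is holonomic, and so has a simple quotient $A$. By Theorem \ref{thm:Hodge}, $A$ has a positive pairing $h$. Let $s$ be the image of $1\in N$ in $A$. It generates $A$, so $s\ne0$, and $sa_X=\lambda(a)s$. Hence $\eta_0:=h(s,s)$ satisfies \eqref{eq:equiv}. It is supported in $\overline{O_0}$, and it is tempered by Theorem \ref{thm:Kas}.

Now put $\eta:=\sum_{g\in G/G^0}g\eta_0\in\Sc^*(X,\chi)^G$. Since $\chi$ is positive, $g\eta_0$ is a positive multiple of $h_g(s_g,s_g)$, where $(A_g,h_g,s_g)$ is the transport of $(A,h,s)$ by the automorphism $g$ of $X$. The pairing $h_g$ is again positive. By Lemma \ref{lem:sum}, $\eta\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(i) for $F=\C$]
Extend the measure by zero to $U:=X\setminus(\overline O\setminus O)$ and apply Theorem \ref{thm:B}.
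\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(i),(iii) for $p$-adic $F$]
Choose a $V$-measurable orbit $O$ of minimal dimension. Let $\bO$ be the $\G$-orbit containing it, $\mathbf Z$ its closure, and $\Y:=\mathbf Z\setminus\bO$. Every orbit $O'\subset Y$ has smaller dimension, so $H_0(G,\Sc(O')\otimes V)=0$. By \eqref{eq:Sh} and Lemmas \ref{lem:van} and \ref{lem:loc}, $H_1(G,\Sc(Y)\otimes V)=0$. Therefore the map
$$H_0(G,\Sc(\bO(F))\otimes V)\to H_0(G,\Sc(Z)\otimes V)$$
is injective. Its source is non-zero, since $O$ is open and closed in $\bO(F)$. Thus $0\neq\Sc^*(Z,V)^G\subset\Sc^*(X,V)^G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(ii)]
By restriction of scalars we may assume $F=\R$. Replace $\G$ and $\X$ by the Zariski closures of $G$ and $O$. The $\G$-orbit $\bO$ containing $O$ is now open and dense. Let $\mathbf D$ be the union of the components of codimension one of its complement. The line bundle $\cO(\mathbf D)$ has a canonical $\G$-linearization and an invariant section with divisor $\mathbf D$. By Lemma \ref{lem:torsor} we may pass to the associated $\GL_1$-torsor, and so assume that $\mathbf D$ is the zero set of a semi-invariant function $p$. Put $\bU:=\X_p$. Then $\bU\setminus\bO$ has codimension at least two. Extend the given measure $\mu$ by zero to $\bO(\R)$. By Lemma \ref{lem:cont}, it suffices to extend $\mu$ to an equivariant holonomic tempered distribution on $U$.

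The Lie algebra $\g$ acts on the complex algebraic bundle $\mathcal F:=V^*\otimes K_\bU$ through $V^*$ and the Lie derivative. This extends to an action of the Lie algebroid $\cO\otimes\g$. Over $\bO$ the algebroid surjects onto the tangent sheaf, and the kernel is an ideal that acts $\cO$-linearly. The subsheaf $\mathcal E\subset\mathcal F|_\bO$ killed by this kernel is therefore a left $D_\bO$-module. Let $j:\bO\to\bU$ be the inclusion. By the codimension condition, the $D_\bU$-module $j_*\mathcal E$ is contained in $j_*(\mathcal F|_\bO)=\mathcal F$. Hence it is $\cO$-coherent, and so it is a vector bundle with a flat connection.

After a local choice of orientation of $U$, the measure $\mu$ is a real-analytic section of $\mathcal F$ over $\bO(\R)$ killed by $\g$, that is, a flat section of $\mathcal E$. Removing a closed semi-algebraic set of codimension at least two does not disconnect a ball. So $\mu$ extends uniquely to a density $\tilde\mu$ on $U$ that is locally a flat section of $j_*\mathcal E$. It is equivariant by continuity. It is holonomic because its components generate $\cO$-coherent $D$-modules.

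It remains to bound $\tilde\mu$. We work on an affine open set $\bU_0$ on which $j_*\mathcal E$ is trivial, with $U_0$ closed in $\R^n$. The coordinate vector $v$ of $\tilde\mu$, defined up to sign, satisfies $dv=Bv$ for a matrix $B$ of regular one-forms. Since $V$ has moderate growth and $G\to O$ has a semi-algebraic section, there is a semi-algebraic function $b$ on a dense semi-algebraic set $\Omega\subset U_0$ with $\|v\|\le b$. Fix a Nash tubular neighborhood of $U_0$. Let $\Delta$ be the set of $(x,y)\in U_0^2$ such that the segment $[x,y]$ lies in this neighborhood and its retraction $\gamma:[0,1]\to U_0$ satisfies $\|B(\gamma')\|<1$. This is an open semi-algebraic neighborhood of the diagonal. By Gronwall's inequality,
$$\|v(x)\|\le3\inf\{b(y):y\in\Omega,\ (x,y)\in\Delta\}.$$
The right-hand side is semi-algebraic and locally bounded on the closed set $U_0$, so it is bounded by a polynomial. Thus $\tilde\mu$ is tempered.
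\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(iii) for Archimedean $F$]
Again assume $F=\R$. As $\G$ is connected, we may assume that $\X$ is irreducible. Cover it by non-empty affine open sets $\X_1,\dots,\X_r$. Their complements $\mathbf D_i$ are divisors. For some $n>0$ all the bundles $\cO(n\mathbf D_i)$ admit $\G$-linearizations \cite[Theorem 5.2.1]{Bri}. Let $\X'$ be the associated $\GL_1^r$-torsor. The canonical section of $\cO(n\mathbf D_i)$ becomes a function $p_i$ on $\X'$, and $\X'_{p_i}$ is the preimage of $\X_i$. These sets are affine and cover $\X'$, so $\X'$ is quasi-affine. The group $\G\times\GL_1^r$ is quasi-elementary, and we conclude by Theorem \ref{thm:GSS} and Lemma \ref{lem:torsor}.
\end{proof}

\subsection{Counterexamples over $\R$}
Let $P_n$ be the space of polynomials in $z$ of degree at most $n$, with the usual action of $\SL_2$. Normalize the invariant skew form on $P_1$ by $[z-x,z-y]=y-x$. Let $\G_1:=\SL_2\times\GL_1$ act on $\X_1:=(P_4\setminus\{0\})\times P_3$, where $c\in\GL_1$ sends $(f,w)$ to $(c^2f,c^3w)$. Put
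$$\bO_1:=\{(u^3v,u^3):u,v\in P_1,\ [u,v]=4\}.$$
The group $\SL_2$ acts simply transitively on $\bO_1$, and $c$ acts by $(u,v)\mapsto(cu,c^{-1}v)$. So the Haar measure of $\SL_2(\R)$ is a $G_1$-invariant tempered measure on $O_1$.

Suppose that $(u_n^3v_n,u_n^3)$ converges to a boundary point of $\bO_1$ in $\X_1(\C)$. Then $u_n\to0$, while $\|u_n\|^3\|v_n\|$ stays bounded away from zero. Hence $[u_n,v_n]/(\|u_n\|\|v_n\|)\to0$. It follows that the real points of the Zariski boundary have the form $(\pm l^4,0)$, with $l\in P_1$ real and non-zero. Let $I$ be the ideal of real polynomials vanishing on $\bO_1$.

\begin{lemma}\label{lem:cusp}
Every $G_1$-invariant distribution $\xi$ on $X_1$ with $I\xi=0$ is zero.
\end{lemma}
\begin{proof}
Let $\Omega$ be the open set where the coefficient of $z^4$ in $f$ is positive. Its quotient by $\R_{>0}\subset\GL_1(\R)$ is the set $M$ of pairs with $f$ monic of degree four. Write such a pair as $(f_0(z-m),w_0(z-m))$, where
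$$f_0=z^4+a_4z^2+a_6z+a_8,\qquad w_0=a_3z^3+a_5z^2+a_7z+a_9.$$
Then $M=\R\times S$, where $S=\R^7$ has coordinates $a_3,\dots,a_9$. Give $a_k$ weight $k$ and put $\theta:=\sum ka_k\partial_{a_k}$. Note that no monomial has weight $2$. The Zariski closure of $\bO_1$ meets $M$ in $\R\times\gamma(\R)$, where
$$\gamma(t)=\big((z+t^2)^3(z-3t^2),\ t^3(z+t^2)^3\big).$$
On this curve $a_k$ is a multiple of $t^k$, and $\theta=t\partial_t$.

Let $E_{-1},E_0,E_1$ be the vector fields on $M$ given by the elements of $\mathfrak{sl}_2$ that move a root $x$ with velocities $1,x,x^2$. The flow of $E_0$ is $(f,w)\mapsto(\rho^4f(z/\rho),\rho^{9/2}w(z/\rho))$. Together with $[E_{-1},E_1]=2E_0$ this gives
$$E_{-1}=\partial_m,\qquad E_0=m\partial_m+\tfrac12\theta,\qquad E_1=(m^2+b)\partial_m+m\theta+e,$$
where $b$ is a function on $S$ and $e$ is a vector field on $S$. At the point $(m,\gamma(t))$ the roots of $f$ are $x=m-t^2$ and $y=m+3t^2$. The identity $E_1(y-x)=y^2-x^2$ gives $E_1t=mt+t^3$. Thus $e$ is tangent to the curve and equals $t^3\partial_t$ on it.

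The distribution $\xi|_\Omega$ descends to $M$. Invariance under $E_{-1}$ shows that it has the form $dm\otimes\zeta$. Applying $E_0$ and $E_1$ to product test functions and integrating by parts in $m$, we obtain
\begin{equation}\label{eq:zeta}
\zeta(\theta\varphi)=2\zeta(\varphi),\qquad\zeta(e\varphi)=0\qquad(\varphi\in C_c^\infty(S)).
\end{equation}
Since $I\xi=0$, away from the boundary $\xi$ is a multiple of the invariant measure on $O_1$. So on $S\setminus\{0\}$ the distribution $\zeta$ is a smooth measure on the curve. It is even in $t$, by invariance under $-1\in\SL_2$. By the first equation in \eqref{eq:zeta} it equals $\kappa|t|^{-3}dt$ for a constant $\kappa$. As $\varphi(\gamma(t))-\varphi(0)=O(t^3)$, the formula
$$\nu(\varphi):=\int_\R\big(\varphi(\gamma(t))-\varphi(0)\big)|t|^{-3}dt$$
defines a distribution, and $\nu(\theta\varphi)=2\nu(\varphi)$. Thus $\zeta-\kappa\nu$ is a combination of derivatives of $\delta_0$ of weight $2$. There are none, so $\zeta=\kappa\nu$. However,
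$$\nu(e\varphi)=\int_\R\sgn(t)\,\frac{d}{dt}\varphi(\gamma(t))\,dt=-2\varphi(0).$$
By \eqref{eq:zeta} we get $\kappa=0$, so $\xi|_\Omega=0$.

By invariance, $\xi$ is now supported on the orbit $\{(-l^4,0)\}$. The involution $(f,w)\mapsto(-f,w)$ commutes with $G_1$, and turns $\xi$ into an invariant distribution supported on the orbit $\{(l^4,0)\}$. The corresponding $\zeta$ is supported at $0$ and has weight $2$, so it vanishes. Hence $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(i) Choose a finite-dimensional $\G_1$-stable space $W$ of polynomials that generates $I$. Let $\G:=(\G_1\times\GL_1)\ltimes W$ act on $\X:=\X_1\times\mathbb A^1$ as follows. The group $\G_1$ acts on the first factor, the new $\GL_1$ scales the second, and $q\in W$ acts by $(x,y)\mapsto(x,y+q(x))$. The last two groups fix $O_1\times\{0\}$ pointwise, so this set is a $G$-orbit with an invariant measure.

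The $\R^\times$-invariant distributions on $\R$ are the multiples of $\delta_0$. Hence a $G$-invariant distribution on $X$ has the form $\xi\otimes\delta_0$, with $\xi$ invariant under $G_1$. Invariance under $W$ gives $q\xi\otimes\delta_0'=0$ for all $q\in W$. So $I\xi=0$, and $\xi=0$ by Lemma \ref{lem:cusp}.

(ii) Define $\xi(f):=\int_\R\sgn(x)\,\partial_yf(x,0)\,dx$. Then
$$\xi\big(f(ax,dy)\big)=\tfrac da\,\xi(f),\qquad\xi\big(f(x+by,y)\big)=\xi(f)-2bf(0,0).$$
So the restriction of $\xi$ to $\R^2\setminus\{0\}$ is equivariant for a character $\chi$ of $Q$, and has the required support, but $\xi$ itself is not equivariant. For each character of $\R^\times$, the equivariant distributions on $\R$ form a line. Applying this in each variable, we see that every element of $\Sc^*(\R^2,\chi)^Q$ is a multiple of $\xi$. Hence it is zero.
\end{proof}

\begin{rem}
Part (ii) corrects \cite[Example 4.13]{GSS}, which asserts a positive answer for this action. The last step there applies $\partial_y$, which does not preserve equivariance, because $[\partial_y,y\partial_x]=\partial_x$. The same counterexample works over $\C$, with $1/\bar x$ in place of $\sgn(x)$. So Theorem \ref{thm:B} needs positivity even for connected solvable groups.
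\end{rem}

\subsection{An open question}
The orbit closures in Example \ref{ex:O11} and Lemma \ref{lem:cusp} are not normal.
\begin{ques}
Does Theorem \ref{thm:A}(ii) remain true when the Zariski closure of $O$ is only assumed to be normal?
\end{ques}

\section{Application to degenerate principal series}\label{sec:app}

\begin{proof}[Proof of Corollary \ref{cor:D}]
Let $\mathbf H\times\mathbf P$ act on $\G$ by left and right translations. Let $V:=\sigma\otimes\Delta_P^{-1}$, where $\Delta_P$ is the modular character and $H$ acts trivially. Integration over $P$ identifies the $H$-invariant functionals on $\operatorname{Ind}_P^G\sigma$ with $\Sc^*(G,V)^{H\times P}$; see \cite[\S2.5]{GSS} for the Archimedean case. In the same way, since $O$ contributes, the double coset lying over $O$ is $V$-measurable. If $\sigma$ is a positive character then so is $V$. If $O$ has smooth Zariski closure then so does the double coset, since $\G\to\G/\mathbf P$ is smooth. Now apply Theorem \ref{thm:A}(i) or (ii).
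\end{proof}

\begin{exm}\label{ex:par}
For every $F$ there are a maximal parabolic subgroup $P$ of $G=\GL_3(F)$, a character $\sigma$ of $P$ and an algebraic subgroup $H$ such that some orbit contributes, but $\operatorname{Ind}_P^G\sigma$ has no non-zero $H$-invariant continuous functional.
\end{exm}
\begin{proof}
Let $G/P=\mathbb P^2(F)$, with coordinates $[x:y:z]$. Let $H=\mathrm O(1,1)$ be generated by $T=\{\operatorname{diag}(t,t^{-1},1)\}$ and the transposition $\tau$ of $x$ and $y$. Fix an irrational real number $s$ and a character $\alpha$ of $F^\times$ with $\alpha(-1)=-1$. Choose $\sigma$ so that $\operatorname{Ind}_P^G\sigma$ is the twist by $\alpha\circ\det$ of the space of smooth functions on $F^3\setminus\{0\}$ with $f(cv)=|c|^sf(v)$. The point $[1:0:1]$ has trivial stabilizer in $H$, so its orbit contributes.

An $H$-invariant functional is a $T$-invariant and $\tau$-odd functional $\xi$ on these functions. On the chart $z\ne0$ the section $|z|^s$ trivializes the bundle, and $\xi$ vanishes there by Example \ref{ex:O11}. The set $\{xy\ne0\}\subset F^3$ is a trivial $T$-torsor over the space of pairs $(xy,z)$. The element $\tau$ fixes the base and preserves the Haar measures on the fibers. So every $T$-invariant distribution on this set is $\tau$-even, and $\xi$ vanishes on $xy\neq0$ as well. Thus $\xi$ is supported at $[1:0:0]$ and $[0:1:0]$. On functionals supported at these points, $T$ acts diagonally by characters of absolute value $|t|^{\pm s+r}$ with $r$ rational. None of them is trivial, so $\xi=0$.
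\end{proof}

\end{document}
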